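\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\MD}{\mathsf{D}}
\newcommand{\GW}{\mathrm{GW}}
\DeclareMathOperator{\tr}{tr}

\title[Brunn--Minkowski Inequalities for Integrals of Area Measures]{Positivity and the Brunn--Minkowski Inequality for Integrals of Area Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

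\begin{document}

\begin{abstract}
It is shown that the integral of every $k$-positive function on $\Sn$ against the $j$-th area measure of a convex body satisfies the Brunn--Minkowski inequality if and only if $2k\le n-j+1$. In this range, an Alexandrov--Fenchel inequality is established. As a consequence, monotonicity, which is necessary for the Brunn--Minkowski inequality by a theorem of Colesanti, Hug and Saor\'in G\'omez, is found to be insufficient in every degree $2\le j\le n-2$. This settles a problem left open by Brauner and Ortega-Moreno.
\end{abstract}

\maketitle

\section{Introduction}

Concavity with respect to Minkowski addition is among the most useful properties that a functional on the space $\KK$ of convex bodies in $\RR^n$ can have. The classical examples are roots of mixed volumes, and it is natural to ask how far beyond them this property reaches. For $2\le j\le n-1$ and a continuous function $\zeta$ on the unit sphere $\Sn$, put
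\begin{align*}
 F_\zeta(K)=\frac1n\int_{\Sn}\zeta(u)\,dS_j(K,u),\quad K\in\KK,
\end{align*}
where $S_j(K,\cdot)$ is the area measure of order $j$. We say that $F_\zeta$ satisfies the \emph{Brunn--Minkowski inequality} if it is non-negative and
\begin{align}\label{eq:BM}
 F_\zeta(K+L)^{1/j}\ge F_\zeta(K)^{1/j}+F_\zeta(L)^{1/j},\quad K,L\in\KK.
\end{align}
Such a functional is in particular log-concave. The polarization of $F_\zeta$ is
\begin{align*}
 V_\zeta(K_1,\dots,K_j)=V(K_1,\dots,K_j,\zeta,B[n-j-1]),
\end{align*}
where $V$ is the mixed volume, extended linearly to functions, $B$ is the unit ball, and brackets indicate repetition. If $\zeta$ is a support function, then \eqref{eq:BM} follows from the \emph{Alexandrov--Fenchel inequality}
\begin{align}\label{eq:AF}
 V_\zeta(K,L,\mathbf M)^2\ge V_\zeta(K,K,\mathbf M)\,V_\zeta(L,L,\mathbf M),
\end{align}
where $K$, $L$ and the entries of $\mathbf M=(M_1,\dots,M_{j-2})$ are arbitrary convex bodies.

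\medskip

The study of \eqref{eq:BM} for general $\zeta$ is due to Colesanti, Hug and Saor\'in G\'omez. To formulate their result, extend $\zeta$ to a $1$-homogeneous function on $\RR^n$ and, if $\zeta\in C^2(\Sn)$, let $D^2\zeta(u)$ be its Hessian at $u\in\Sn$, viewed as an operator on $u^\perp$. For an integer $1\le k\le n-1$, we call $\zeta$ \emph{$k$-positive} if the sum of the $k$ smallest eigenvalues of $D^2\zeta(u)$ is non-negative for every $u$. Equivalently, $\zeta$ is subharmonic on $W\setminus\{0\}$ for every $(k+1)$-dimensional subspace $W\subseteq\RR^n$, and this serves as the definition for continuous $\zeta$. The condition becomes weaker as $k$ grows, and the $1$-positive functions are the support functions.

\begin{theorem}[Colesanti--Hug--Saor\'in G\'omez \cite{CHS14,CHS17}]\label{thm:CHS}
Let $\zeta\in C^2(\Sn)$. Then $F_\zeta$ is monotone with respect to inclusion if and only if $\zeta$ is $(n-j)$-positive. If $F_\zeta$ satisfies the Brunn--Minkowski inequality, then it is monotone.
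\end{theorem}

For $j=n-1$, the necessary condition is thus also sufficient. For smaller $j$, the problem of finding sufficient conditions other than convexity was raised in \cite{CHS17}. Such a condition was recently given by Brauner and Ortega-Moreno. Let us call an operator with eigenvalues $\lambda_1\le\dots\le\lambda_{n-1}$ \emph{balanced} if $\lambda_1+\dots+\lambda_{n-j+1}\ge\lambda_{n-1}$.

\begin{theorem}[Brauner--Ortega-Moreno \cite{BO}]\label{thm:BO}
Let $3\le j\le n-1$ and $\zeta\in C^2(\Sn)$. If $D^2\zeta(u)$ is positive semidefinite or balanced for every $u\in\Sn$, then \eqref{eq:AF} holds and $F_\zeta$ is log-concave.
\end{theorem}

They deduced Brunn--Minkowski inequalities for mean section bodies; for the degree $j=2$ they refer to their work with Schuster \cite{BOS}. An earlier extension of the Alexandrov--Fenchel inequality, to functions whose Hessians lie in a G\aa rding cone, is due to Guan, Ma, Trudinger and Zhu \cite{GMTZ}. Whether $(n-j)$-positivity alone implies log-concavity is stated as an open problem in \cite{BO}.

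\medskip

Our first main result determines exactly how much positivity is needed.

\begin{MainTheorem}\label{mthm:sharp}
Let $2\le j\le n-1$ and $1\le k\le n-1$.
\begin{enumerate}
\item If $2k\le n-j+1$, then the Brunn--Minkowski inequality \eqref{eq:BM} and the Alexandrov--Fenchel inequality \eqref{eq:AF} hold for every $k$-positive $\zeta\in C(\Sn)$.
\item If $2k>n-j+1$, then there are an even, $k$-positive $\zeta\in C^\infty(\Sn)$ and smooth, origin-symmetric $K,L\in\KK$ such that
\begin{align}\label{eq:fail}
 F_\zeta\Big(\frac{K+L}2\Big)<\min\{F_\zeta(K),F_\zeta(L)\}.
\end{align}
\end{enumerate}
\end{MainTheorem}

The threshold for concavity is therefore about half the threshold for monotonicity. The two agree only for $j=n-1$, which answers the open problem.

\begin{MainCorollary}\label{mcor:monotone}
For every $2\le j\le n-2$ there is an even $\zeta\in C^\infty(\Sn)$ such that $F_\zeta$ is monotone, and positive on bodies with interior points, but not log-concave.
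\end{MainCorollary}

In our examples, $\zeta$ is the sum of a support function and a function with balanced Hessian, so the two classes in Theorem~\ref{thm:BO} cannot be added. Note also that, for $j=2$, being balanced is the same as being $(n-2)$-positive. Hence Theorem~\ref{thm:BO}, as stated, does not extend to $j=2$ when $n\ge4$.

\medskip

Parts of our argument resemble the method by which Hofst\"atter and Knoerr \cite{HK}, building on Goodey--Weil \cite{GW} and Kiderlen \cite{Kid}, classified equivariant endomorphisms of convex functions. There, an additive functional is turned into a distribution by adding test functions to a fixed convex function. Monotonicity becomes positivity of this distribution, and invariance under a stabilizer reduces its analysis to one variable. We consider the additive functionals $K\mapsto V_\zeta(K,K_2,\dots,K_{j-1},\zeta)$, in which $\zeta$ enters \emph{twice}. Their sign governs both parts of Theorem~\ref{mthm:sharp}. If one of them is negative on orthogonal segments, then adding a long, thin ellipsoid to $\zeta$ destroys \eqref{eq:BM}, and for zonal $\zeta$ this is decided by a one-dimensional integral. If all of them are monotone, we obtain the following result. Here $Z_W$ denotes the compression of a symmetric operator $Z$ to a subspace $W$, and $\|\cdot\|$ is the Hilbert--Schmidt norm.

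\begin{MainTheorem}\label{mthm:two}
Let $3\le j\le n-1$ and $\zeta\in C^2(\Sn)$. The functionals $V_\zeta(K_1,\dots,K_j)$ and $V_\zeta(K_1,\dots,K_{j-1},\zeta)$ are both monotone in each body if and only if
\begin{align}\label{eq:cone}
 \|D^2\zeta(u)_W\|\le\tr D^2\zeta(u)_W
\end{align}
for all $u\in\Sn$ and all subspaces $W\subseteq u^\perp$ of dimension $n-j+1$. In this case, \eqref{eq:BM} and \eqref{eq:AF} hold.
\end{MainTheorem}

The proof combines a new inequality for mixed discriminants with the Bochner method of Shenfeld and van Handel \cite{SvH}. This requires at least one reference body $M_1$ and, as in \cite{BO}, does not apply to $j=2$. We reach this degree by passing to $\RR^{n+1}$. The obvious extension $(x,t)\mapsto\zeta(x)$ adds a zero eigenvalue and does not preserve $k$-positivity, but a suitable monotone and equivariant extension operator does.

\begin{MainTheorem}\label{mthm:ext}
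Let $1\le k\le n-1$, set $\gamma=n-\frac{k-1}2$, and let $\rho$ be the probability density on $\RR^n$ proportional to $(1+|w|^2)^{-\gamma}$. If $\zeta\in C(\Sn)$ is $k$-positive, then
\begin{align*}
 E\zeta(x,t)=\int_{\RR^n}\zeta(x+tw)\rho(w)\,dw,\quad (x,t)\in\RR^n\times\RR,
\end{align*}
is a $k$-positive function on $\mathbb S^n$ with $E\zeta(\cdot,0)=\zeta$.
\end{MainTheorem}

The kernel is a Poisson kernel of the type familiar from the extension problem of Caffarelli and Silvestre \cite{CS}. What we prove is that, for this particular exponent, it intertwines the differential operators that define $k$-positivity.

\medskip

Section~\ref{sec:background} collects the facts on mixed volumes and mixed discriminants that we use. Section~\ref{sec:GW} treats the Goodey--Weil distributions of our functionals, two lemmas on matrices, and the zonal examples. Theorems~\ref{mthm:two} and~\ref{mthm:ext} are proved in Sections~\ref{sec:two} and~\ref{sec:ext}, and Theorem~\ref{mthm:sharp} and its corollary in Section~\ref{sec:sharp}.

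\section{Background on Mixed Volumes}\label{sec:background}

Our reference for convex bodies is Schneider's book \cite{Sch}; for mixed discriminants and their relation to mixed volumes, see also \cite{SvH}.

The \emph{mixed discriminant} $\MD(A_1,\dots,A_N)$ of symmetric operators on an $N$-dimensional Euclidean space is the symmetric multilinear form with $\MD(A,\dots,A)=\det A$. If $\sigma_l(A)$ denotes the $l$-th elementary symmetric function of the eigenvalues of $A$, then
\begin{align}\label{eq:sigma}
 \tbinom Nl\,\MD(A[l],I[N-l])=\sigma_l(A).
\end{align}
For linearly independent $v_1,\dots,v_r$ with orthogonal complement $W$,
\begin{multline}\label{eq:rankone}
 \MD(v_1\otimes v_1,\dots,v_r\otimes v_r,A_{r+1},\dots,A_N)\\
 =\tfrac{(N-r)!}{N!}\,|v_1\wedge\dots\wedge v_r|^2\,\MD\big((A_{r+1})_W,\dots,(A_N)_W\big),
\end{multline}
while the left-hand side vanishes if $v_1,\dots,v_r$ are linearly dependent.

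We identify a body $K$ with its support function $h_K$, and we call $K$ \emph{smooth} if $h_K\in C^\infty(\Sn)$ and $D^2h_K$ is positive definite. Smooth bodies are dense in $\KK$, and likewise among origin-symmetric bodies. The mixed volume extends to a symmetric multilinear form on the differences of support functions, which include $C^2(\Sn)$. If $f_2,\dots,f_n\in C^2(\Sn)$, then
\begin{align}\label{eq:rep}
 V(f_1,\dots,f_n)=\frac1n\int_{\Sn}f_1\,\MD(D^2f_2,\dots,D^2f_n)\,du.
\end{align}
If $n-1$ arguments are convex bodies, the remaining one is integrated against their mixed area measure and may be any continuous function. In particular, $V_\zeta(K_1,\dots,K_j)$ is jointly continuous in the bodies and in $\zeta\in C(\Sn)$. For $e\in\Sn$ we have the projection formula
\begin{align}\label{eq:proj}
 V([-e,e],f_2,\dots,f_n)=\tfrac2n\,V^{e^\perp}(f_2|_{e^\perp},\dots,f_n|_{e^\perp}),
\end{align}
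where $V^{e^\perp}$ is the mixed volume in $e^\perp$. It shows that $V$ vanishes if the same segment occurs twice.

Convolution with a non-negative smooth approximate identity on $\mathrm{SO}(n)$ preserves $k$-positivity. Hence every $k$-positive function is a uniform limit of smooth $k$-positive functions.

A symmetric bilinear form $Q$ has \emph{at most one positive direction} if it is not positive definite on any two-dimensional subspace. This is the case if $Q$ is negative semidefinite on a hyperplane, and it implies $Q(x,y)^2\ge Q(x,x)Q(y,y)$ whenever $Q(y,y)>0$. We need the following fact about Lorentzian polynomials.

\begin{theorem}[Br\"and\'en--Huh {\cite[Sec.~2]{BH}}]\label{thm:BH}
Let $P$ be a multi-affine homogeneous polynomial of degree $r\ge2$ with non-negative coefficients, whose support is the set of bases of a matroid. Suppose that every partial derivative of $P$ of order $r-2$ has at most one positive direction. Then so does $\partial_{a_1}\cdots\partial_{a_{r-2}}P$, for all vectors $a_1,\dots,a_{r-2}$ with non-negative entries.
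\end{theorem}

Finally, we recall the standard passage from \eqref{eq:AF} to \eqref{eq:BM}.

\begin{lemma}\label{lem:AFBM}
If $V_\zeta$ is non-negative on $(\KK)^j$ and satisfies \eqref{eq:AF}, then \eqref{eq:BM} holds.
\end{lemma}
\begin{proof}
Let $K_t=(1-t)K+tL$ and $f(t)=F_\zeta(K_t)$. As $V_\zeta\ge0$, either $f\equiv0$ or $f>0$ on $(0,1)$. With $Q=V_\zeta(\cdot,\cdot,K_t[j-2])$ and $g=h_L-h_K$, we have $f=Q(K_t,K_t)$, $f'=jQ(g,K_t)$ and $f''=j(j-1)Q(g,g)$. The pairs $(g,h_{K_t})$ and $(h_K,h_L)$ have the same Gram determinant with respect to $Q$, and it is non-positive by \eqref{eq:AF}. Thus $jff''\le(j-1)(f')^2$, so $f^{1/j}$ is concave on $[0,1]$. Now \eqref{eq:BM} follows by homogeneity.
\end{proof}

\section{Monotone Functionals and Goodey--Weil Distributions}\label{sec:GW}

From now on we write $d=n-j+1$, so that $2\le d\le n-1$.

\subsection{General Construction}
Let $\mu:\KK\to\RR$ be continuous and Minkowski additive. For $\phi\in C^\infty(\Sn)$ and a large constant $c$, the function $c+\phi$ is a support function, and
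\begin{align*}
 \GW(\mu)[\phi]=\mu(c+\phi)-\mu(c)
\end{align*}
defines the \emph{Goodey--Weil distribution} of $\mu$ (see \cite{GW}). As in \cite[Sec.~3]{HK}, monotonicity can be read off from its sign.

\begin{lemma}\label{lem:GW}
Let $\zeta\in C^2(\Sn)$ and $r,l\ge1$ with $r+l\le n$. The functional
\begin{align*}
 \mu(K)=V(K,K_2,\dots,K_r,\zeta[l],B[n-r-l])
\end{align*}
is monotone for all $K_2,\dots,K_r\in\KK$ if and only if $\sigma_l(D^2\zeta(u)_W)\ge0$ for all $u\in\Sn$ and all subspaces $W\subseteq u^\perp$ of dimension $n-r$. In this case, $\mu\ge0$.
\end{lemma}
\begin{proof}
By continuity it suffices to consider smooth $K_2,\dots,K_r$. By \eqref{eq:rep}, $\GW(\mu)$ then has the continuous density
\begin{align*}
 \tfrac1n\MD(D^2h_{K_2},\dots,D^2h_{K_r},D^2\zeta[l],I[n-r-l]).
\end{align*}
If $\phi\ge0$, the body with support function $c+\phi$ contains $cB$. So the density is non-negative if $\mu$ is monotone, and the converse follows from \eqref{eq:rep}.

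Every positive definite operator on $u^\perp$ is the Hessian at $u$ of the support function of an ellipsoid. Hence all these functionals are monotone if and only if
\begin{align*}
 \MD(A_2,\dots,A_r,D^2\zeta(u)[l],I[n-r-l])\ge0
\end{align*}
for all $u$ and all positive definite $A_i$. By continuity and multilinearity, it is equivalent to require this for all $A_i=v_i\otimes v_i$, and \eqref{eq:rankone} and \eqref{eq:sigma} give the stated condition. The last claim holds because $\mu$ vanishes on points.
\end{proof}

\subsection{Auxiliary Results}
The symmetric operators $Z$ with $\|Z\|\le\tr Z$ form a convex cone. If $U=W\cap e^\perp$ for a unit vector $e\in W$, then
\begin{align}\label{eq:trace}
 \tr Z_U=\tr Z_W-\langle Ze,e\rangle\ge\tr Z_W-\|Z_W\|.
\end{align}
The first lemma explains the threshold in Theorem~\ref{mthm:sharp}. It rests on the description of the generators of the cone of $k$-positive operators, for which compare \cite{HL}.

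\begin{lemma}\label{lem:kpos}
If $2k\le d$, then every $k$-positive $\zeta\in C^2(\Sn)$ satisfies \eqref{eq:cone}.
\end{lemma}
\begin{proof}
The trace of $D^2\zeta(u)$ on each $k$-dimensional subspace is non-negative. Hence the eigenvalues $z_1\le\dots\le z_d$ of $D^2\zeta(u)_W$ satisfy $z_1+\dots+z_k\ge0$. With $\mathbf 1=(1,\dots,1)\in\RR^d$,
\begin{align*}
 z=\frac{z_1+\dots+z_k}{k}\,\mathbf 1+\sum_{i<k}\frac{z_k-z_i}{k}(\mathbf 1-ke_i)+\sum_{i>k}(z_i-z_k)e_i,
\end{align*}
and all coefficients are non-negative. The vectors $\mathbf 1$ and $e_i$ lie in the convex cone $\{x:|x|\le\sum_ax_a\}$. So does $\mathbf 1-ke_i$, since its coordinate sum is $d-k>0$ and
\begin{align*}
 (d-k)^2-|\mathbf 1-ke_i|^2=(d-1)(d-2k)\ge0.
\end{align*}
Thus $|z|\le\sum_az_a$.
\end{proof}

The second lemma is the algebraic core of Theorem~\ref{mthm:two}. The first case in its proof is the balanced situation treated in \cite{BO}.

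\begin{lemma}\label{lem:base}
Let $m\ge3$ and let $Z$ be a symmetric operator on $\RR^m$ with $\|Z_W\|<\tr Z_W$ for every hyperplane $W$. Then $A\mapsto\MD(A,A,Z,I[m-3])$ has at most one positive direction.
\end{lemma}
\begin{proof}
We may assume that $Z$ is diagonal with entries $z_1\le\dots\le z_m$. Put $w_a=\tr Z-2z_a$, so that $w_1\ge\dots\ge w_m$. By \eqref{eq:trace},
\begin{align*}
 w_a+w_b=2(\tr Z-z_a-z_b)>0,\quad a\ne b.
\end{align*}
Differentiating $\sigma_3(A+tZ)$ at $t=0$ shows that $\MD(A,A,Z,I[m-3])$ is a positive multiple of $\sum_{a<b}(w_a+w_b)(A_{aa}A_{bb}-A_{ab}^2)$. With $x_a=A_{aa}$, this sum is at most
\begin{align*}
 q(x)=\sum_{a<b}(w_a+w_b)x_ax_b=\Big(\sum_ax_a\Big)\Big(\sum_aw_ax_a\Big)-\sum_aw_ax_a^2.
\end{align*}
It therefore suffices to find a hyperplane of $\RR^m$ on which $q\le0$. If $w_m\ge0$, we take $\{\sum_ax_a=0\}$.

If $w_m<0$, we take $H=\{\sum_{a<m}(w_a+w_m)x_a=0\}$. Let $x\in H$ and $X=\sum_{a<m}x_a$. The equation of $H$ can be written as
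\begin{align*}
 X\sum_{a<m}z_a=\sum_{a<m}z_ax_a.
\end{align*}
The Cauchy--Schwarz inequality and the hypothesis for $W=e_m^\perp$ yield $X^2\le\sum_{a<m}x_a^2$. Moreover, $q$ is affine in $x_m$, and its slope is the linear form defining $H$. So we may replace $x_m$ by $-X$ without changing $q(x)$, and obtain
\begin{equation*}
 q(x)=-\sum_{a<m}w_ax_a^2-w_mX^2\le-\sum_{a<m}(w_a+w_m)x_a^2\le0.\qedhere
\end{equation*}
\end{proof}

\subsection{Examples}
If $\zeta$ is invariant under the stabilizer of a point of $\Sn$, the sign of the functional that is quadratic in $\zeta$ can be computed in one variable.

\begin{example}\label{ex:zonal}
Let $a,e_1,\dots,e_{j-1}\in\RR^n$ be orthonormal and put $J_i=[-e_i,e_i]$. Fix
\begin{align*}
 \frac d2<p<\frac{d+1}2.
\end{align*}
For $\varepsilon>0$ and $t\in[-1,1]$, let
\begin{align*}
 q(t)=(1+\varepsilon-t^2)^{-p/2},\qquad\theta(t)=\frac{1-t^2}{1+\varepsilon-t^2}\in[0,1).
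\end{align*}
Define $g$ by $g''(t)=-p(1+\varepsilon-t^2)^{-p/2-1}$, $g(0)=q(0)$ and $g'(0)=0$. Then $g$ is smooth and even, and $g-tg'=q$, because both sides have the same derivative and agree at $0$. The function $\zeta_\varepsilon(u)=g(\langle a,u\rangle)$ on $\Sn$ satisfies, with $t=\langle a,u\rangle$,
\begin{align*}
 D^2\zeta_\varepsilon(u)=(g(t)-tg'(t))\,I+g''(t)\,(a-tu)\otimes(a-tu).
\end{align*}
The eigenvalues are $q(1-p\theta)$, which occurs once, and $q$. The sum of the $k$ smallest is at least $q(k-p)$. It is therefore strictly positive for every integer $k$ with $d/2<k\le n-1$.

We claim that, for small $\varepsilon$,
\begin{align}\label{eq:negative}
 V_{\zeta_\varepsilon}(J_1,\dots,J_{j-1},\zeta_\varepsilon)<0.
\end{align}
Let $H=\{e_2,\dots,e_{j-1}\}^\perp$. It has dimension $d+1$ and contains $a$ and $e_1$. By \eqref{eq:proj}, \eqref{eq:rep} and \eqref{eq:sigma}, the left-hand side of \eqref{eq:negative} is a positive multiple of
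\begin{align*}
 \int_{\Sn\cap H}|\langle e_1,u\rangle|\,\sigma_2\big(D^2(\zeta_\varepsilon|_H)(u)\big)\,du.
\end{align*}
Here the Hessian has the eigenvalue $q$ with multiplicity $d-1$ and the further eigenvalue $q(1-p\theta)$, so $\sigma_2=(d-1)q^2(\frac d2-p\theta)$. In cylindrical coordinates about $a$, the integral becomes a positive multiple of
\begin{align*}
 \int_{-1}^1(1-t^2)^{\frac{d-1}2}(1+\varepsilon-t^2)^{-p}\Big(\frac d2-p\,\theta(t)\Big)\,dt.
\end{align*}
The integrand is bounded in absolute value by a constant times $(1-t^2)^{\frac{d-1}2-p}$, which is integrable since $p<\frac{d+1}2$. By dominated convergence, the integral tends to
\begin{align*}
 \Big(\frac d2-p\Big)\int_{-1}^1(1-t^2)^{\frac{d-1}2-p}\,dt<0
\end{align*}
as $\varepsilon\to0$. This proves \eqref{eq:negative}.
\end{example}

For $\varepsilon=0$ and integer $p$, the profile $g$ is proportional to the even part of one of Berg's functions \cite{Berg}. These generate the mean section operators studied in \cite{BO}.

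\section{Proof of Theorem~\ref{mthm:two}}\label{sec:two}

We first add positive definite reference operators to Lemma~\ref{lem:base}.

\begin{proposition}\label{prop:pointwise}
Let $3\le j\le n-1$, and let $Z$ be a symmetric operator on $\RR^{n-1}$ with $\|Z_W\|<\tr Z_W$ for all $d$-dimensional subspaces $W$. For positive definite $C_1,\dots,C_{j-3}$, put
\begin{align*}
 R(A,A')=\MD(A,A',C_1,\dots,C_{j-3},Z,I[d-2]).
\end{align*}
Let $A'$ be positive definite. Then $R(A,A')>0$ for every positive semidefinite $A\ne0$, and
\begin{align}\label{eq:pointwise}
 R(A,A')^2\ge R(A,A)R(A',A')
\end{align}
for every symmetric $A$.
\end{proposition}
\begin{proof}
By \eqref{eq:trace}, $Z$ has positive trace on every subspace of dimension $d-1=n-j$. Hence, by \eqref{eq:rankone},
\begin{align}\label{eq:coeff}
 \MD(v_1\otimes v_1,\dots,v_{j-1}\otimes v_{j-1},Z,I[d-2])\ge0,
\end{align}
with strict inequality exactly when $v_1,\dots,v_{j-1}$ are linearly independent. Inserting the spectral decompositions of $A,A',C_1,\dots,C_{j-3}$ gives the first claim.

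Choose vectors $v_1,\dots,v_N$ such that the $v_i\otimes v_i$ span the space of symmetric operators and each $C_l$ is a non-negative combination of them. Let
\begin{align*}
 A(x)=\sum_{i=1}^Nx_i\,v_i\otimes v_i,\qquad P(x)=\MD(A(x)[j-1],Z,I[d-2]).
\end{align*}
By \eqref{eq:coeff}, $P$ is multi-affine with non-negative coefficients. Its support consists of the linearly independent $(j-1)$-element subfamilies of $v_1,\dots,v_N$, which are the bases of a matroid. By \eqref{eq:rankone}, a partial derivative of $P$ of order $j-3$ is zero or a positive multiple of
\begin{align*}
 x\mapsto\MD(A(x)_U,A(x)_U,Z_U,I[d-2]),
\end{align*}
where $U$ is a subspace of dimension $n-1-(j-3)=d+1$. By Lemma~\ref{lem:base} with $m=d+1$, this form has at most one positive direction.

Write $C_l=A(a_l)$ with non-negative vectors $a_l$. Then $\partial_{a_1}\cdots\partial_{a_{j-3}}P$ is a positive multiple of $x\mapsto R(A(x),A(x))$, and it has at most one positive direction by Theorem~\ref{thm:BH}. As $x\mapsto A(x)$ is onto, the same is true of $R$. Since $R(A',A')>0$, \eqref{eq:pointwise} follows.
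\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:two}]
By Lemma~\ref{lem:GW}, the first functional is monotone if and only if $D^2\zeta(u)$ has non-negative trace on all subspaces of dimension $d-1$, and then also on those of dimension $d$. The second is monotone if and only if $\sigma_2(D^2\zeta(u)_W)\ge0$ whenever $\dim W=d$. Since $2\sigma_2(Z)=(\tr Z)^2-\|Z\|^2$, the two conditions together imply \eqref{eq:cone}. The converse follows from the same identity and \eqref{eq:trace}.

Assume now \eqref{eq:cone}. Then $V_\zeta\ge0$ by Lemma~\ref{lem:GW}, so by Lemma~\ref{lem:AFBM} it remains to prove \eqref{eq:AF}. As $\sqrt d<d$, the function $\zeta+\varepsilon$ satisfies \eqref{eq:cone} strictly for every $\varepsilon>0$, and by compactness so does every function sufficiently close to it in $C^2(\Sn)$. We may therefore assume that $\zeta$ is smooth and satisfies \eqref{eq:cone} strictly. We may also assume that all bodies are smooth and have positive support functions.

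We now follow the Bochner method of \cite{SvH}. Let $h=h_{M_1}$. For $u\in\Sn$, let $R$ be the form of Proposition~\ref{prop:pointwise} on $u^\perp$, with $Z=D^2\zeta(u)$ and $C_l=D^2h_{M_{l+1}}(u)$. Define
\begin{align*}
 \mathcal Af=h\,\frac{R(D^2f,D^2h)}{R(D^2h,D^2h)},\qquad d\nu=\frac{R(D^2h,D^2h)}{n\,h}\,du.
\end{align*}
By the first claim of the proposition, $\nu$ has a smooth positive density, and $\mathcal A$ is a second-order operator with smooth coefficients whose leading coefficient matrix is positive definite. By \eqref{eq:rep},
\begin{align*}
 \langle g,\mathcal Af\rangle_{L^2(\nu)}=V_\zeta(f,g,\mathbf M)=:Q(f,g),\quad f,g\in C^\infty(\Sn),
\end{align*}
so $\mathcal A$ is symmetric. By standard elliptic theory, $L^2(\nu)$ has an orthonormal basis of smooth eigenfunctions of $\mathcal A$, and the largest eigenvalue is simple and is the only one with a positive eigenfunction. It equals $1$, because $\mathcal Ah=h$.

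By \eqref{eq:pointwise} and the symmetry of the mixed volume,
\begin{align*}
 \langle\mathcal Af,\mathcal Af\rangle_{L^2(\nu)}\ge\frac1n\int_{\Sn}h\,R(D^2f,D^2f)\,du=Q(f,f)=\langle f,\mathcal Af\rangle_{L^2(\nu)}.
\end{align*}
Every eigenvalue $\lambda$ thus satisfies $\lambda^2\ge\lambda$, so all eigenvalues other than $1$ are non-positive. Consequently, $Q$ is negative semidefinite on the orthogonal complement of $h$ and has at most one positive direction. As $Q(h_L,h_L)>0$, we obtain \eqref{eq:AF}.
\end{proof}

\section{Proof of Theorem~\ref{mthm:ext}}\label{sec:ext}

Fix a $k$-dimensional subspace $Y\subset\RR^n$ and put $c=n-k\ge1$, so that $2\gamma=n+c+1$. We write points of $\RR^{n+1}$ as $(y,z)$ with $y\in Y$ and $z\in Y^\perp$, the last coordinate $t$ being a coordinate of $z$. Points of $\RR^n\subset\RR^{n+1}$ are written as $(\eta,\xi)$ with $\eta\in Y$ and $\xi\in Y^\perp\cap\RR^n$. With the Euler operators $\Theta_z=\langle z,\nabla_z\rangle$ and $\Theta_\xi=\langle\xi,\nabla_\xi\rangle$, set
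\begin{align*}
 T=|z|^2\Delta_y+\Theta_z(\Theta_z-1),\qquad T_0=|\xi|^2\Delta_\eta+\Theta_\xi(\Theta_\xi-1).
\end{align*}
At a point $(y,z)$ with $z\ne0$, the operator $T$ is $|z|^2$ times the Laplacian of the $(k+1)$-dimensional subspace $Y\oplus\RR z$, and the analogous statement holds for $T_0$. The formal adjoint of $T_0$ is
\begin{align*}
 T_0^*=|\xi|^2\Delta_\eta+(\Theta_\xi+c)(\Theta_\xi+c+1).
\end{align*}

\begin{lemma}\label{lem:kernel}
For $t>0$, let $r=|y-\eta|^2+|z-\xi|^2$ and $P=t^{c+1}r^{-\gamma}$. Then $TP=T_0^*P$.
\end{lemma}
\begin{proof}
Let $\Phi(r)=r^{-\gamma}$ and $\delta=|z|^2-|\xi|^2$. Since $\Theta_z(t^{c+1}f)=t^{c+1}(\Theta_z+c+1)f$ and $\Delta_y\Phi=\Delta_\eta\Phi$,
\begin{align*}
 t^{-c-1}(T-T_0^*)P=\delta\,\Delta_y\Phi+(\Theta_z+\Theta_\xi+2c+1)(\Theta_z-\Theta_\xi)\Phi.
\end{align*}
We have
\begin{align*}
 (\Theta_z-\Theta_\xi)r=2\delta,\qquad(\Theta_z+\Theta_\xi)r=2|z-\xi|^2,\qquad(\Theta_z+\Theta_\xi)\delta=2\delta.
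\end{align*}
The right-hand side therefore equals
\begin{multline*}
 \delta\big(2k\Phi'+4|y-\eta|^2\Phi''\big)+2\delta\big((2c+3)\Phi'+2|z-\xi|^2\Phi''\big)\\
 =2\delta\big((k+2c+3)\Phi'+2r\Phi''\big).
\end{multline*}
This vanishes, because $r\Phi''=-(\gamma+1)\Phi'$ and $2\gamma+2=k+2c+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:ext}]
As $2\gamma\ge n+2$, the function $|w|\rho(w)$ is integrable. Hence $G=E\zeta$ is well defined, continuous and $1$-homogeneous, $G(\cdot,0)=\zeta$, and $E$ is bounded from $C(\Sn)$ to $C(\mathbb S^n)$. Since uniform limits preserve $k$-positivity, we may assume that $\zeta$ is smooth. Then $\nabla\zeta$ is bounded and continuous on $\RR^n\setminus\{0\}$, and dominated convergence shows that $G\in C^1(\RR^{n+1}\setminus\{0\})$.

Let $W\subset\RR^{n+1}$ be a subspace of dimension $k+1$. If $W\subseteq\RR^n$, then $G$ is subharmonic on $W\setminus\{0\}$ by assumption. Otherwise $Y=W\cap\RR^n$ has dimension $k$, and we use the notation above. For $t>0$, a change of variables gives
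\begin{align*}
 G(y,z)=\rho(0)\int_{\RR^n}\zeta\,P\,d\eta\,d\xi.
\end{align*}
So $G$ is smooth for $t>0$, and Lemma~\ref{lem:kernel} yields
\begin{align*}
 TG=\rho(0)\int_{\RR^n}\zeta\,T_0^*P\,d\eta\,d\xi=\rho(0)\int_{\RR^n}(T_0\zeta)\,P\,d\eta\,d\xi.
\end{align*}
To justify the integration by parts, note that the second derivatives of $\zeta$ are homogeneous of degree $-1$, so $\zeta\in W^{2,1}_{\mathrm{loc}}(\RR^n)$. Moreover, the boundary terms on a sphere of large radius $s$ are $O(s^{n+1-2\gamma})=O(s^{-c})$.

Since $\zeta$ is $k$-positive, $T_0\zeta\ge0$. Thus $TG\ge0$ for $t>0$, and also for $t<0$, as $G$ is even in $t$. For $(y,z)\in W\setminus Y$ we have $t\ne0$ and $W=Y\oplus\RR z$. Hence $G|_W$ is subharmonic off the hyperplane $Y$ of $W$. Because $G$ is $C^1$ away from the origin, the boundary terms in Green's formula on the two sides of $Y$ cancel. Therefore $G|_W$ is subharmonic on $W\setminus\{0\}$.
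\end{proof}

\section{Proof of Theorem~\ref{mthm:sharp} and Corollary~\ref{mcor:monotone}}\label{sec:sharp}

We begin with the inequalities.

\begin{proof}[Proof of Theorem~\ref{mthm:sharp}(1)]
Let $2k\le d$. By approximation we may assume that $\zeta$ is smooth. For $j\ge3$, the claim follows from Lemma~\ref{lem:kpos} and Theorem~\ref{mthm:two}. This settles the case $j\ge3$ in all dimensions and for all continuous $\zeta$.

Let $j=2$, so that $2k\le n-1=(n+1)-3+1$. By Theorem~\ref{mthm:ext}, $E\zeta$ is $k$-positive on $\mathbb S^n$. By the case just proved, it satisfies \eqref{eq:AF} in $\RR^{n+1}$ in degree $3$. We take $M_1=[-e_{n+1},e_{n+1}]$. For $K,L\subset\RR^n$, \eqref{eq:proj} gives
\begin{align*}
 V_{E\zeta}(K,L,M_1)=\tfrac2{n+1}V_\zeta(K,L),
\end{align*}
so $\zeta$ satisfies \eqref{eq:AF}. As $k\le n-2$, Lemma~\ref{lem:GW} shows that $V_\zeta\ge0$, and \eqref{eq:BM} follows from Lemma~\ref{lem:AFBM}.
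\end{proof}

The counterexamples come from the following obstruction.

\begin{proposition}\label{prop:obstruction}
Let $\zeta_0\in C^\infty(\Sn)$ be even, let $e_1,\dots,e_{j-1}$ be orthonormal, and put $J_i=[-e_i,e_i]$. Suppose that
\begin{align*}
 V_{\zeta_0}(J_1,\dots,J_{j-1},\zeta_0)<0.
\end{align*}
Then there is a centered ellipsoid $M$ such that $\zeta=\zeta_0+h_M$ satisfies \eqref{eq:fail} for some smooth, origin-symmetric $K,L\in\KK$.
\end{proposition}
\begin{proof}
Let $C=J_2+\dots+J_{j-1}$, with $C=\{0\}$ if $j=2$, and let $s=h_{J_1}=|\langle e_1,\cdot\rangle|$. On differences of support functions, consider the symmetric forms
\begin{align*}
 \tau(f_1,f_2,f_3)=V(f_1,f_2,f_3,C[j-2],B[n-j-1]),\qquad b(f_1,f_2)=\tau(f_1,f_2,s).
\end{align*}
Mixed volumes with a repeated segment vanish. Hence $b(s,\cdot)=0$ and
\begin{align*}
 b(f_1,f_2)=(j-2)!\,V(f_1,f_2,J_1,\dots,J_{j-1},B[n-j-1]).
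\end{align*}
In particular, $b(1,1)>0$ and $\beta:=-b(\zeta_0,\zeta_0)>0$. The function $g=1+\beta^{-1}b(1,\zeta_0)\,\zeta_0$ satisfies
\begin{align*}
 b(g,\zeta_0)=0,\qquad b(g,g)=b(1,1)+\beta^{-1}b(1,\zeta_0)^2>0.
\end{align*}
We can therefore fix $\lambda>0$ so large that the form
\begin{align*}
 Q_0=\tau(\cdot,\cdot,\zeta_0+\lambda s)=\tau(\cdot,\cdot,\zeta_0)+\lambda b
\end{align*}
satisfies $Q_0(g,g)>0$. Since $Q_0(s,\cdot)=b(\zeta_0,\cdot)$, we also have
\begin{align*}
 Q_0(s,s)=0,\qquad Q_0(s,g)=0,\qquad Q_0(s,\zeta_0)=-\beta.
\end{align*}
For $f=s-\alpha\zeta_0$, it follows that $Q_0(f,f)=2\alpha\beta+O(\alpha^2)$ and $Q_0(f,g)=O(\alpha)$ as $\alpha\to0$. We fix $\alpha>0$ so small that the Gram matrix of $f,g$ with respect to $Q_0$ is positive definite.

Next, replace $s$, both in $f$ and in $Q_0$, by the support function $\tilde s$ of a full-dimensional centered ellipsoid close to $J_1$. Replace $C$ by a smooth, origin-symmetric body $K_0$ close to $C$. By continuity of mixed volumes, the Gram matrix remains positive definite. Thus, for $\zeta=\zeta_0+\lambda\tilde s$, the form
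\begin{align*}
 Q=V_\zeta(\cdot,\cdot,K_0[j-2])
\end{align*}
is positive definite on a two-dimensional space of smooth even functions. This space contains some $\phi\ne0$ with $Q(\phi,h_{K_0})=0$.

For small $|t|$, the function $h_{K_0}+t\phi$ is the support function of a smooth, origin-symmetric body $K_t$, and
\begin{align*}
 F_\zeta(K_t)=F_\zeta(K_0)+\tbinom j2\,t^2\,Q(\phi,\phi)+O(|t|^3).
\end{align*}
Hence $F_\zeta(K_{\pm t})>F_\zeta(K_0)$ for small $t>0$. As $K_0=\frac12(K_t+K_{-t})$, this is \eqref{eq:fail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:sharp}(2)]
Let $2k>d$. We apply Proposition~\ref{prop:obstruction} to the function $\zeta_\varepsilon$ of Example~\ref{ex:zonal}, with $\varepsilon$ so small that \eqref{eq:negative} holds. The resulting $\zeta=\zeta_\varepsilon+h_M$ is smooth and even and satisfies \eqref{eq:fail}. The sum of the $k$ smallest eigenvalues of $D^2\zeta_\varepsilon$ is strictly positive, and adding $D^2h_M$ does not decrease it. So $\zeta$ is $k$-positive.
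\end{proof}

\begin{proof}[Proof of Corollary~\ref{mcor:monotone}]
If $j\le n-2$, then $k=n-j$ satisfies $2k>n-j+1$. Let $\zeta$ be the function from the previous proof. By the strict positivity noted there, $\zeta-c$ is still $(n-j)$-positive for some $c>0$. By Lemma~\ref{lem:GW}, $F_\zeta$ is monotone and $F_\zeta(K)\ge c\,V(K[j],B[n-j])$, which is positive if $K$ has interior points. By \eqref{eq:fail}, $F_\zeta$ is not log-concave.
\end{proof}

\begin{remark}
The examples also show that \eqref{eq:cone} is sharp along the operators $I-p\,v\otimes v$ with $|v|=1$ and real $p\ge0$. These satisfy \eqref{eq:cone} exactly for $p\le d/2$. For $p>d/2$ arbitrarily close to $d/2$, the Hessian of the counterexample above is at every point a non-negative combination of such an operator and a positive semidefinite one.
\end{remark}

\end{document}
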